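\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\htop}{h_{top}}
\newcommand{\ud}{\mathrm d}
\newcommand{\uD}{\mathrm D}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of the entropy properties\\ of mostly expanding diffeomorphisms}
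\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Zhang proved that the topological entropy is continuous, and that the
intermediate entropy property holds, in a $C^1$-neighborhood of any mostly
expanding partially hyperbolic diffeomorphism with one-dimensional center and
minimal strong stable foliation. We give a short proof of this theorem and of
the accompanying approximation of non-hyperbolic measures by horseshoes. Orbits
are only ever moved along strong stable and strong unstable leaves, and the one
geometric estimate is a first-order Taylor expansion.
\end{abstract}

\tableofcontents

\section{Introduction}

How does the topological entropy depend on the diffeomorphism? It is upper
semi-continuous in the $C^\infty$-topology \cite{Yo}, and also in the
$C^1$-topology away from homoclinic tangencies \cite{LVY}. Lower semi-continuity
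is usually obtained from horseshoes, as in Katok's work \cite{Ka}. Saghin and
Yang \cite{SY} conjectured continuity for all partially hyperbolic
diffeomorphisms with one-dimensional center.

A related question is whether every number in $[0,\htop(f))$ is the entropy of
an ergodic measure of $f$. This is the \emph{intermediate entropy property}.
Katok conjectured that smooth diffeomorphisms always have it; Lin and Tian
\cite{LT} have recently announced counterexamples in dimension at least three.

When the center is one-dimensional, both questions have a positive answer once
$\htop(f)$ is known to be the supremum of the entropies of horseshoes. The
obstacle comes from ergodic measures with zero center exponent. These were
approximated by horseshoes in \cite{DGR} for step skew-products, and in
\cite{DGS,YZ} in the presence of blenders and minimal strong foliations; see
\cite{DGRZ} for finer results in the latter setting. Zhang \cite{Z} replaced the
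blenders and the minimality of the strong unstable foliation by the mostly
expanding condition (see \cite{ABV,AV} for its origin). The purpose of this note
is to give a simpler proof of his results.

\subsection{Statements of the main results}

Let $M$ be a closed Riemannian manifold. We call $f\in\diff^1(M)$ \emph{partially
hyperbolic} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$
into non-trivial bundles such that, for some metric, some $\lambda<1$ and all
unit vectors $v^*\in E^*(x)$,
\begin{equation}\label{eq:ph}
\|Df v^s\|<\lambda\min\{1,\|Df v^c\|\},\qquad
\max\{1,\|Df v^c\|\}<\lambda\|Df v^u\|.
\end{equation}
By \cite{Go} this agrees with the definition that allows multiplicative
constants. \emph{We always assume $\dim E^c=1$.} The foliations tangent to $E^s$
and $E^u$ are denoted by $\cF^s$ and $\cF^u$. The center exponent of an invariant
measure is $\chi^c(\mu)=\int\log\|Df|_{E^c}\|\,\ud\mu$. We write $G^u(f)$ for
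the set of invariant measures whose entropy along $\cF^u$ equals
$\int\log|\det Df|_{E^u}|\,\ud\mu$; when $f$ is $C^{1+\alpha}$ these are the
$u$-Gibbs states. Our standing hypothesis is:
\begin{itemize}
\item[(H)] $f\in\diff^1(M)$ is partially hyperbolic, $\chi^c$ is positive on
$G^u(f)$, and $\cF^s$ is minimal, meaning that all its leaves are dense.
\end{itemize}

\begin{theoremalph}[{\cite[Theorem A]{Z}}]\label{thm.A}
Every $f$ satisfying {\rm(H)} has an open neighborhood $\cU\subset\diff^1(M)$
such that
\begin{itemize}
\item[--] the intermediate entropy property holds for all $g\in\cU$;
\item[--] $g\mapsto\htop(g)$ is continuous on $\cU$.
\end{itemize}
\end{theoremalph}

The same argument gives the other two theorems of \cite{Z}. A \emph{basic set} is
a transitive, locally maximal hyperbolic set. We call it \emph{center-expanding}
if $E^c$ is uniformly expanded over it. The distance $\uD$ between measures is
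the one used in \cite{Z}; it is recalled in Section~\ref{s.entropy}.

\begin{theoremalph}\label{thm.B}
Assume {\rm(H)} and fix $0<a<\min_{G^u(f)}\chi^c$. For every $g$ in a
$C^1$-neighborhood of $f$, every ergodic measure $\nu$ of $g$ with
$\chi:=\chi^c(\nu)\le0$ and every $\e>0$, there is a center-expanding basic set
$\Lambda$ of $g$ such that
\begin{itemize}
\item[--] $\htop(g,\Lambda)>\dfrac{a}{a+|\chi|}\,h_\nu(g)-\e$;
\item[--] $\uD(\mu,\nu)<\dfrac{2|\chi|}{a+|\chi|}+\e$ for all invariant measures
$\mu$ on $\Lambda$.
\end{itemize}
Moreover, the ergodic measures of $g$ with $\chi^c\ge0$ form a path connected
set.
\end{theoremalph}

\begin{Remark}
Put $\kappa=\max\{1,2/a\}$ and apply Theorem~\ref{thm.B} with
$\e/(1+\kappa(|\chi|+\e))$ in place of $\e$. This gives the bounds
$(h_\nu(g)-\e)/(1+\kappa(|\chi|+\e))$ and $\kappa(|\chi|+\e)$ of
\cite[Theorem C]{Z}. The assumption made there that $|\chi|$ is small is not
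needed.
\end{Remark}

Let $\cR_g(0)$ be the set of points $x$ with
$\frac1n\log\|Dg^n|_{E^c(x)}\|\to0$ as $|n|\to\infty$.

\begin{theoremalph}[{\cite[Theorem D]{Z}}]\label{thm.C}
Assume {\rm(H)}. For every $g$ in a $C^1$-neighborhood of $f$ with
$\cR_g(0)\neq\emptyset$ and every $\e>0$, there is a center-expanding basic set
$\Lambda$ of $g$ such that
\begin{itemize}
\item[--] $\htop(g,\Lambda)>\htop(g,\cR_g(0))-\e$;
\item[--] $0<\chi^c(\mu)<\e$ for all invariant measures $\mu$ on $\Lambda$.
\end{itemize}
\end{theoremalph}

As in \cite{DGR,DGS,YZ,Z}, the plan is to follow a non-hyperbolic orbit for a
long time and then to collect center expansion for a short time. In \cite{Z} this
is carried out on thin center-unstable strips inside the unstable manifold of a
saddle. Their width is controlled with plaque families and the Pliss lemma. The
resulting orbits are closed by the Liao--Gan shadowing lemma, and the periodic
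orbits are assembled into a horseshoe by a theorem from \cite{YZ}.

Two observations allow us to skip these steps. First, the distance from a point
to a nearby strong stable leaf is multiplied under $f^{-1}$ by at most the center
derivative of $f^{-1}$, up to a small error. This one-step estimate replaces the
center-unstable geometry, and it serves both for the persistence of minimality
and for gluing orbits. Second, no orbit has to be closed. It is enough to produce
a \emph{hyperbolic measure} of large entropy, because Katok's horseshoe theorem
is needed anyway, here as in \cite{Z}, for the measures that are hyperbolic to
begin with. We use no lemma proved in \cite{Z}. The results we rely on are
stated in Sections~\ref{s.entropy} and~\ref{s.quoted}, and \cite{Z} quotes them
too.

Several ideas are borrowed. Property SH (Section~\ref{s.SH}), its openness, and
the fact that it makes minimality robust are due to Pujals and Sambarino
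\cite{PS}; see \cite{ACW,CP} for recent uses, and \cite{RUY,Z} for robust
minimality with mostly expanding center. We claim no novelty for
Section~\ref{s.SH}, and include its proofs for completeness. Our expanding
segments are hyperbolic times \cite{ABV} up to a constant. That minimality yields
specification for such segments is an idea found in the work of Climenhaga and
Thompson \cite[Section 9]{CT}; see also \cite{MP}.

\section{Preliminaries}

We fix notation, list the quoted results, and prove the local estimate and the
robustness statement on which Section~\ref{s.key} rests.

\subsection{Entropy and empirical measures}\label{s.entropy}

Choose a dense sequence $(\psi_k)_{k\ge1}$ in $C^0(M)$ and set
\[
\uD(\mu,\nu)=\sum_{k\ge1}
\frac{|\int\psi_k\,\ud\mu-\int\psi_k\,\ud\nu|}{2^k(1+\|\psi_k\|_{C^0})}.
\]
This distance on probability measures induces the weak$*$-topology, comes from a
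norm, and is bounded by $2$. Given $g\in\diff^1(M)$ and a set $V$ of invariant
measures, put
\[
\cE_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{g^j(x)},\qquad
\cB(V)=\{x\in M:\ \uD(\cE_n(x),V)\to0\}.
\]
A set is \emph{$(n,\rho)$-separated} if any two of its points $x\ne x'$ satisfy
$\ud(g^j(x),g^j(x'))>\rho$ for some $0\le j<n$. For an arbitrary set $Y\subset M$,
$\htop(g,Y)$ denotes Bowen's entropy.

\begin{Proposition}[{\cite[Proposition 2, Theorem 3]{B}, \cite[Section 11]{Pe}}]
\label{p.bowen}\leavevmode
\begin{enumerate}
\item $\htop(g,\bigcup_kY_k)=\sup_k\htop(g,Y_k)$ for any sequence of sets $Y_k$.
\item If $Y\ne\emptyset$ and $h<\htop(g,Y)$, there is $\rho>0$ such that, for all
large $n$, $Y$ contains an $(n,\rho)$-separated set with at least $e^{nh}$
points.
\item $\htop(g,\cB(\{\nu\}))=h_\nu(g)$ for every ergodic measure $\nu$.
\end{enumerate}
\end{Proposition}

\subsection{Large deviations, horseshoes and upper semi-continuity}
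\label{s.quoted}

The definition of $G^u(f)$ enters only through the following result.

\begin{Theorem}[\cite{CYZ}]\label{thm.cyz}
For a partially hyperbolic $f\in\diff^1(M)$, the set $G^u(f)$ is non-empty and
compact. Given $\psi\in C^0(M)$ and $\eta>0$, there are $r_0,c_1,c_2>0$ such
that, for every disc $\Delta$ of diameter less than $r_0$ in a leaf of $\cF^u$
and every $n\ge1$,
\[
\Leb_\Delta\Big\{x\in\Delta:\ \frac1n\sum_{j=0}^{n-1}\psi(f^j(x))
<\min_{\mu\in G^u(f)}\int\psi\,\ud\mu-\eta\Big\}\le c_1e^{-c_2n}.
\]
\end{Theorem}

The estimate is a special case of Theorem D$'$ there. Next comes the $C^1$
version of Katok's theorem \cite{Ka}. It is \cite[Theorem 1]{Ge} when the entropy
is positive. When the entropy is zero a periodic orbit suffices, and
\cite[Proposition 1.4]{C} provides one. The domination required in these papers
follows from $\dim E^c=1$.

\begin{Theorem}[\cite{Ge,C}]\label{thm.katok}
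Let $\mu$ be an ergodic measure of a partially hyperbolic $g\in\diff^1(M)$, with
$\chi^c(\mu)\ne0$. For each $\e>0$ there is a basic set $\Lambda$ with
$\htop(g,\Lambda)>h_\mu(g)-\e$, all of whose invariant measures are $\e$-close to
$\mu$.
\end{Theorem}

Partially hyperbolic diffeomorphisms with one-dimensional center form an open set
without homoclinic tangencies, so \cite{LVY} applies to them.

\begin{Theorem}[\cite{LVY}]\label{thm.lvy}
On this open subset of $\diff^1(M)$, the topological entropy is upper
semi-continuous.
\end{Theorem}

\subsection{The distance to a strong stable leaf}\label{s.local}

For a partially hyperbolic $g$, write
\[
\varphi_g(x)=\log\|Dg|_{E^c_g(x)}\|,\qquad
S_n(x)=\sum_{j=0}^{n-1}\varphi_g(g^j(x))=\log\|Dg^n|_{E_g^c(x)}\|.
\]
For $*=s,u$, let $\ud^*$ be the distance inside the leaves of $\cF^*_g$, and
$\cF^*_{g,r}(x)$ the closed $\ud^*$-ball of radius $r$ about $x$. The bundles and
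these balls vary continuously with $(g,x)$ \cite{HPS}. The index $g$ is omitted
when it is clear. A set is \emph{$t$-dense} if it meets every closed ball of
radius $t$. By compactness, if $\cF^s$ is minimal and $t>0$, then all the sets
$\cF^s_L(x)$ are $t$-dense for some $L$.

A continuous Riemannian metric is \emph{adapted to $f$} if \eqref{eq:ph} holds and
the three bundles of $f$ are orthogonal. To obtain one, start from a metric
satisfying \eqref{eq:ph} and declare the bundles orthogonal. In an adapted metric,
\begin{equation}\label{eq:conorm}
\|Df^{-1}v\|\le e^{-\varphi_f(x)}\|v\|\qquad
\text{for }v\in(E^c\oplus E^u)(f(x)).
\end{equation}
For $g$ close to $f$, the map $g$ contracts $\ud^s$ and the map $g^{-1}$ contracts
$\ud^u$ by the factor $\lambda$. All neighborhoods of $f$ are taken small enough
for this. In the next two lemmas $f$ is any partially hyperbolic diffeomorphism,
and the metric is adapted to $f$.

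\begin{Lemma}\label{l.step}
Given $\eta>0$, there are $t_*>0$ and a $C^1$-neighborhood $\cV$ of $f$ with the
following property. If $g\in\cV$ and $t=\ud(g(x),w)\le t_*$, then some point $w'$
satisfies
\[
g(w')\in\cF^s_{g,2t}(w)\qquad\text{and}\qquad
\ud(x,w')\le e^{\eta-\varphi_g(x)}\,t.
\]
\end{Lemma}

\begin{proof}
We compute in the charts of a fixed finite atlas. The symbols $o(\cdot)$ refer to
the limit $t\to0$, $g\to f$, and are uniform in $x$ and $w$. Let $p=g(x)$, and
write $w-p=v^s+v^{cu}$ with $v^s\in E^s_f(p)$ and
$v^{cu}\in(E^c_f\oplus E^u_f)(p)$. By orthogonality both vectors have norm at most
$t+o(t)$.

Within distance $O(t)$ of $p$, the leaf $\cF^s_g(w)$ is a graph over $E^s_f(p)$
with slope $o(1)$. Lifting the segment from $v^s$ to $0$ gives a path in this
leaf, of length at most $t+o(t)$, from $w$ to a point
$\widetilde w=p+v^{cu}+o(t)$. Put $w'=g^{-1}(\widetilde w)$. Taylor's formula
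gives $w'-x=Df^{-1}(p)v^{cu}+o(t)$. By \eqref{eq:conorm}, and since
$\varphi_f(f^{-1}(p))=\varphi_g(x)+o(1)$, we get
$\ud(x,w')\le e^{-\varphi_g(x)}t+o(t)$. As $\varphi_g$ is uniformly bounded, the
lemma follows.
\end{proof}

Let $b>0$ and $C\ge0$. The orbit segment $(x,N)=(x,g(x),\dots,g^N(x))$ is
\emph{$(b,C)$-expanding} if
\[
S_{N-j}(g^j(x))\ge b(N-j)-C\qquad\text{for all }0\le j\le N.
\]

\begin{Lemma}\label{l.track}
Given $b$ and $C$, there are $t_0,B>0$ and a $C^1$-neighborhood $\cV$ of $f$ with
the following property. Let $g\in\cV$, let $(x,N)$ be $(b,C)$-expanding for $g$,
and let $\ud(g^N(x),w)\le t\le t_0$. Then some point $z$ satisfies
\[
g^N(z)\in\cF^s_{g,Bt}(w)\qquad\text{and}\qquad
\ud(g^j(z),g^j(x))\le Bt\,e^{-b(N-j)/2}\quad(0\le j\le N).
\]
\end{Lemma}

\begin{proof}
Take $t_*$ and $\cV$ from Lemma~\ref{l.step} with $\eta=b/2$. Put
$t_0=e^{-C}t_*$ and $s_j=te^{C-\eta(N-j)}\le t_*$. Starting from $w_N=w$, repeated
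use of that lemma gives points $w_{N-1},\dots,w_0$ with
\[
\ud(g^j(x),w_j)\le t\,e^{\eta(N-j)-S_{N-j}(g^j(x))}\le s_j,
\qquad \ud^s(g(w_{j-1}),w_j)\le2s_j.
\]
At each stage the first inequality allows the lemma to be applied again. Let
$z=w_0$. Since $g$ does not increase $\ud^s$,
\[
\ud^s(g^j(z),w_j)\le2(s_1+\dots+s_j)\le\frac{2s_j}{1-e^{-\eta}}.
\]
So $B=e^C\big(1+2/(1-e^{-\eta})\big)$ works.
\end{proof}

\subsection{Mostly expanding diffeomorphisms and property SH}\label{s.SH}

For $a>0$ and $C\ge0$, let
\[
H_g(a,C)=\{y\in M:\ S_j(g^i(y))\ge aj-C\ \text{ for all }i,j\ge0\}.
\]
Following \cite{PS}, we say that $g$ has \emph{property SH with rate $a$} if, for
some $r$ and $C$, the set $H_g(a,C)$ meets every disc $\cF^u_{r}(x)$. In that
case $g^{-k}(H_g(a,C))$ meets every disc $\cF^u_{\lambda^kr}(x)$, and it is
contained in $H_g(a,C')$ with $C'=C+k(a+\|\varphi_g\|_{C^0})$. Hence $r$ can be
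made as small as we wish by increasing $C$. The property does not depend on the
metric, because a change of metric alters $S_j$ by a bounded amount.

\begin{Proposition}\label{p.robust}
Assume {\rm(H)} and let $0<a<\min_{G^u(f)}\chi^c$. Then every $g$ in some
$C^1$-open neighborhood $\cU$ of $f$ has property SH with rate $a$ and a minimal
strong stable foliation.
\end{Proposition}

\begin{proof}
We use a metric adapted to $f$.

\emph{Property SH.} Pick $\eta>0$ with $a+2\eta<\min_{G^u(f)}\chi^c$. For $g=f$,
a small $r>0$, and then a large $\ell$ with $\lambda^\ell\le1/2$, we have:
\begin{itemize}
\item[(i)] $|\varphi_g(p)-\varphi_g(q)|<\eta$ whenever $\ud(p,q)\le r$;
\item[(ii)] every disc $\cF^u_{g,r/2}(x)$ contains a point where
$S_\ell>(a+\eta)\ell$.
\end{itemize}
Indeed, (ii) follows from Theorem~\ref{thm.cyz} with $\psi=\varphi_f$, since the
volumes of these discs are bounded from below. By compactness, (i) and (ii)
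remain true for $g$ close to $f$.

Fix such a $g$ and a point $x_0$. Inductively, choose $y_k\in\cF^u_{r/2}(x_k)$ as
in (ii) and put $x_{k+1}=g^\ell(y_k)$. Then
\[
g^{-\ell}(\cF^u_r(x_{k+1}))\subset\cF^u_{r/2}(y_k)\subset\cF^u_r(x_k).
\]
So the compact sets $g^{-k\ell}(\cF^u_r(x_k))$ are nested, and they have a common
point $y\in\cF^u_r(x_0)$. As $g^{(k+1)\ell}(y)\in\cF^u_r(g^\ell(y_k))$, we have
$\ud(g^{k\ell+j}(y),g^j(y_k))\le r$ for $0\le j\le\ell$. By (i),
$S_\ell(g^{k\ell}(y))\ge a\ell$ for all $k\ge0$. Any time interval consists of
such blocks and at most two incomplete ones. Therefore $y\in H_g(a,C)$, where
$C=2\ell(a+\sup_g\|\varphi_g\|_{C^0})$ is independent of $g$.

\emph{Minimality.} Take $t_0,B,\cV$ from Lemma~\ref{l.track} for $(a,C)$. For some
$L$, all the sets $\cF^s_{f,L}(x)$ are $t_0/2$-dense. Thus all leaves of
$\cF^s_g$ are $t_0$-dense when $g\in\cV$ is close enough to $f$. Let
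$y\in H_g(a,C)$, $p\in M$ and $N\ge1$. The segment $(y,N)$ is $(a,C)$-expanding,
and the leaf of $g^N(p)$ has a point within $t_0$ of $g^N(y)$.
Lemma~\ref{l.track} gives $z\in\cF^s_g(p)$ with $\ud(z,y)\le Bt_0e^{-aN/2}$.
Letting $N\to\infty$, we see that the closure of every leaf contains $H_g(a,C)$.
The foliation being invariant, the closure of every leaf contains
$\bigcup_{k\ge0}g^{-k}(H_g(a,C))$. This set is dense, as it meets every strong
unstable disc.
\end{proof}

\section{Existence of hyperbolic measures with prescribed behavior}\label{s.key}

In this section $g$ is a fixed partially hyperbolic diffeomorphism with minimal
strong stable foliation, and the metric is adapted to $g$. All the main results
will follow from the next statement. For Theorem~\ref{thm.A}, only the case
$V=\{\nu\}$, $\chi=0$ is needed.

\begin{Theorem}\label{thm.key}
Suppose that $g$ has property SH with rate $a$. Let $V$ be a compact convex set
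of invariant measures on which $\chi^c$ takes a constant value $\chi\le0$, and
assume $\cB(V)\neq\emptyset$. For each $\e>0$ there is an ergodic measure $\mu$
with
\[
\chi^c(\mu)>0,\qquad
h_\mu(g)>\frac{a}{a+|\chi|}\,\htop(g,\cB(V))-\e,\qquad
\uD(\mu,V)<\frac{2|\chi|}{a+|\chi|}+\e.
\]
\end{Theorem}

Minimality lets us glue expanding segments in any order. Property SH lets us turn
the orbit segments of points of $\cB(V)$ into expanding ones, by a small move
along $\cF^u$ followed by some extra iterates.

\subsection{Gluing expanding orbit segments}

\begin{Proposition}\label{p.glue}
Given $b>0$, $C\ge0$ and $\rho>0$, there is an integer $\tau\ge1$ with the
following property. For every $N$ and every sequence $(y_i,N)_{i\ge0}$ of
$(b,C)$-expanding segments, some point $z$ satisfies
\[
\ud\big(g^{i(N+\tau)+j}(z),g^j(y_i)\big)\le2\rho\qquad
\text{for all }i\ge0,\ 0\le j\le N.
\]
\end{Proposition}

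\begin{proof}
Take $t_0,B$ from Lemma~\ref{l.track}, applied with $f=g$, and let
$t=\min\{t_0,\rho/B\}$. Choose $L$ so that all the sets $\cF^s_L(x)$ are
$t$-dense, and $\tau$ so that $\lambda^\tau(L+\rho)\le\rho/2$. In particular
$\lambda^\tau\le1/2$. Write $T=N+\tau$.

Fix $k$, put $z_k=y_k$, and define $z_{k-1},\dots,z_0$ in turn as follows. The set
$\cF^s_L(g^{-\tau}(z_{i+1}))$ has a point within $t$ of $g^N(y_i)$. By
Lemma~\ref{l.track} there is $z_i$ with
\[
g^N(z_i)\in\cF^s_{L+\rho}(g^{-\tau}(z_{i+1})),\qquad
\ud(g^j(z_i),g^j(y_i))\le\rho\quad(0\le j\le N).
\]
Then $\ud^s(g^T(z_i),z_{i+1})\le\rho/2$. Since $g^T$ at least halves $\ud^s$,
induction gives $\ud^s(g^{iT}(z_0),z_i)\le\rho$. So $z_0$ satisfies the required
inequalities for $i\le k$. Let $z$ be an accumulation point of these points as
$k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.key}}

Write $h=\htop(g,\cB(V))$ and $\varphi=\varphi_g$, and fix $\eta\in(0,a/2)$.

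\medskip\noindent\emph{Step 1: a separated set.}
For $x\in\cB(V)$, all limits of $\cE_n(x)$ lie in $V$, so $S_n(x)/n\to\chi$. Hence
$\cB(V)$ is the union of the sets
\[
X_k=\{x\in\cB(V):\ |S_n(x)-n\chi|\le\eta n\text{ and }\uD(\cE_n(x),V)\le\eta
\text{ for all }n\ge k\}.
\]
By Proposition~\ref{p.bowen} there are $k$ and $\rho>0$ such that, for all large
$n$, the set $X_k$ contains an $(n,6\rho)$-separated set $E$ with
$\#E\ge e^{n(h-\eta)}$. Decreasing $\rho$, we may assume that
\begin{equation}\label{eq:rho}
\ud(p,q)\le3\rho\quad\Longrightarrow\quad
|\varphi(p)-\varphi(q)|\le\eta\ \text{ and }\ \uD(\delta_p,\delta_q)\le\eta.
\end{equation}
Choose $C$ so that $H_g(a,C)$ meets every disc $\cF^u_\rho(x)$. Let $\tau$ be
given by Proposition~\ref{p.glue} for $b=2\eta$, $C$ and $\rho$. None of
$k,\rho,C,\tau$ depends on $n$.

For large $n$, we have $|S_j(x)-j\chi|\le\eta n$ for all $x\in E$ and
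$0\le j\le n$. Therefore
\begin{equation}\label{eq:loss}
S_{n-j}(g^j(x))\ge-(|\chi|+2\eta)n\qquad(x\in E,\ 0\le j\le n).
\end{equation}

\medskip\noindent\emph{Step 2: making the segments expanding.}
For $x\in E$ choose $y_x$ with $g^n(y_x)\in H_g(a,C)\cap\cF^u_\rho(g^n(x))$. Since
$g^{-1}$ contracts $\ud^u$,
\begin{equation}\label{eq:close}
\ud(g^j(y_x),g^j(x))\le\rho\qquad(0\le j\le n).
\end{equation}
Set
\[
\theta=\frac{|\chi|+5\eta}{a-2\eta},\qquad m=\lceil\theta n\rceil,\qquad
N=n+m,\qquad T=N+\tau.
\]
We claim that $(y_x,N)$ is $(2\eta,C)$-expanding. For $n\le j\le N$ the required
inequality holds because $g^n(y_x)\in H_g(a,C)$ and $a>2\eta$. For $0\le j\le n$,
by \eqref{eq:rho}--\eqref{eq:close} and the choice of $m$,
\begin{equation}\label{eq:gain}
S_{N-j}(g^j(y_x))\ge-(|\chi|+3\eta)n+am-C\ge2\eta N-C.
\end{equation}
This proves the claim.

\medskip\noindent\emph{Step 3: the measure.}
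Consider the compact sets
\[
Z_x=\{z:\ \ud(g^j(z),g^j(y_x))\le2\rho\text{ for }0\le j\le N\},\qquad
K=\bigcap_{i\ge0}g^{-iT}\Big(\bigcup_{x\in E}Z_x\Big).
\]
By \eqref{eq:close}, the orbit of a point of $Z_x$ stays within $3\rho$ of that of
$x$ up to time $n$. Hence the sets $Z_x$ are pairwise disjoint, and the itinerary
map $K\to E^{\mathbb N}$ is continuous. It is onto by Proposition~\ref{p.glue}.
Thus $g^T\colon K\to K$ has the full shift on $\#E$ symbols as a factor. By the
variational principle, $K$ carries an ergodic measure $\mu_0$ of $g^T$ with
entropy larger than $\log\#E-1$. The measure
\[
\mu=\frac1T\sum_{j=0}^{T-1}g^j_*\mu_0=\int\cE_T(z)\,\ud\mu_0(z)
\]
is invariant and ergodic for $g$, and
\begin{equation}\label{eq:entropy}
h_\mu(g)=\frac1T\,h_{\mu_0}(g^T)>\frac{n(h-\eta)-1}{T}.
\end{equation}

Let $z\in Z_x$. By \eqref{eq:rho} and \eqref{eq:gain},
\[
S_T(z)\ge\eta N-C-\tau\|\varphi\|_{C^0},
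\]
which is positive for large $n$. So
$\chi^c(\mu)=\frac1T\int S_T\,\ud\mu_0>0$. Next,
$\uD(\cE_T(z),\cE_n(z))\le2(1-n/T)$, while $\uD(\cE_n(z),\cE_n(x))\le\eta$ by
\eqref{eq:rho}, and $\uD(\cE_n(x),V)\le\eta$. The function $\uD(\cdot,V)$ is
convex and continuous, so integrating over $z$ gives
\begin{equation}\label{eq:weak}
\uD(\mu,V)\le2(1-n/T)+2\eta.
\end{equation}
Finally, $n/T\to1/(1+\theta)$ as $n\to\infty$, and $1/(1+\theta)\to a/(a+|\chi|)$
as $\eta\to0$. Taking first $\eta$ small and then $n$ large in
\eqref{eq:entropy} and \eqref{eq:weak} completes the proof.\qed

\section{From hyperbolic measures to horseshoes: proofs of the main results}

Assume (H) and fix $0<a<\min_{G^u(f)}\chi^c$. Let $\cU$ be the neighborhood given
by Proposition~\ref{p.robust}, so that Theorem~\ref{thm.key} applies to every
$g\in\cU$.

\begin{Corollary}\label{c.basic}
Let $g\in\cU$, and let $V,\chi,\e$ be as in Theorem~\ref{thm.key}. There is a
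center-expanding basic set $\Lambda$ such that
\[
\htop(g,\Lambda)>\frac{a}{a+|\chi|}\,\htop(g,\cB(V))-\e
\qquad\text{and}\qquad
\uD(\mu',V)<\frac{2|\chi|}{a+|\chi|}+\e
\]
for all invariant measures $\mu'$ on $\Lambda$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm.katok} to the measure $\mu$ of Theorem~\ref{thm.key}. The
three inequalities satisfied by $\mu$ are strict and $\chi^c$ is continuous, so
they pass to a good enough approximation $\Lambda$. In particular $\chi^c>0$ for
all invariant measures on $\Lambda$, which means that $\Lambda$ is
center-expanding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
The existence of $\Lambda$ is Corollary~\ref{c.basic} for $V=\{\nu\}$, combined
with the third item of Proposition~\ref{p.bowen}.

For path connectedness we follow the scheme of \cite{Z}, which goes back to
Sigmund \cite{Sig}. Let $\cM^+$ be the set of ergodic measures of $g$ with
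$\chi^c\ge0$. Periodic points are dense in basic sets. So, by the first part and
Theorem~\ref{thm.katok}, each $\nu\in\cM^+$ is the limit of a sequence of periodic
measures with $\chi^c>0$. It suffices to join any two such periodic measures
$\mu_0\ne\mu_1$ by a path in $\cM^+$ that stays in a prescribed neighborhood of
the segment $[\mu_0,\mu_1]$. Indeed, paths between consecutive terms of the
sequence can then be concatenated into a path ending at $\nu$.

The stable manifolds of the two orbits are unions of dense leaves of $\cF^s$.
Their unstable manifolds are transverse to $\cF^s$ and have complementary
dimension. Hence there is a transverse heteroclinic orbit in each direction.
Shadowing near these four orbits gives a center-expanding hyperbolic set which is
a factor of the subshift of a finite graph. The graph consists of two disjoint
cycles, coding $\mu_0$ and $\mu_1$, and one connecting path in each direction.

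For $\sigma\in(0,1)$ and $s\in[0,1]$, consider the Markov chain on this graph that
takes the exit from the first cycle with probability $\sigma s$, and the exit from
the second with probability $\sigma(1-s)$. Its stationary distribution is unique.
The associated Markov measure is therefore ergodic and continuous in $s$, and it
projects to a path in $\cM^+$ from $\mu_0$ to $\mu_1$. Each exit has mass at most
$\sigma$, so every limit of these measures as $\sigma\to0$ is carried by the two
cycles. For small $\sigma$ the path is thus as close to $[\mu_0,\mu_1]$ as we
wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Let $V$ be the compact convex set of all invariant measures of $g$ with
$\chi^c=0$. Then $\cR_g(0)\subset\cB(V)$, and $\chi^c<\e$ on a neighborhood of
$V$. Apply Corollary~\ref{c.basic} with a small enough error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
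Let $g\in\cU$ and $0\le h<\htop(g)$. By the variational principle there is an
ergodic measure $\nu$ with $h_\nu(g)>h$. We obtain a basic set $\Lambda$ with
$\htop(g,\Lambda)>h$ from Theorem~\ref{thm.katok} if $\chi^c(\nu)\neq0$, and from
the first part of Theorem~\ref{thm.B} if $\chi^c(\nu)=0$.

A basic set is a finite-to-one factor of an irreducible subshift of finite type,
so it carries ergodic measures of every entropy in $[0,\htop(g,\Lambda)]$. In
particular $h$ is attained, which is the intermediate entropy property.

By structural stability of $\Lambda$, all diffeomorphisms close to $g$ have
topological entropy larger than $h$. Hence $\htop$ is lower semi-continuous at
$g$. It is upper semi-continuous by Theorem~\ref{thm.lvy}.
\end{proof}

\begin{Remark}
The assumption on $G^u(f)$ was used only to obtain item (ii) in the proof of
Proposition~\ref{p.robust}. That item also holds if $f$ has property SH with a
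rate larger than $a+2\eta$. So the three theorems remain true for every partially
hyperbolic $f$ with one-dimensional center, property SH and minimal strong stable
foliation, with $a$ any positive number smaller than the rate.
\end{Remark}

\end{document}
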